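\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sorting networks in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By viewing wires as particles on a ring, we obtain an exact formula for the number of sorting networks all of whose four-wire subnetworks are in convex position, which answers a question of Meng.
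We deduce sharp asymptotics for this number and for the $n$-point form of Warrington's combinatorial Sylvester problem.
We also show that the wires of a random network of this kind converge to billiard paths of constant speed.
\end{abstract}

\maketitle

\tableofcontents

%=====================================================================
\section{Introduction}
\label{sec:introduction}

A sorting network is a shortest way to reverse $n$ objects by exchanging neighbors, or equivalently a reduced word for the longest permutation.
Stanley~\cite{Sta84} counted these words, and Edelman and Greene~\cite{EG87} explained his answer by a bijection with staircase tableaux.
Sorting networks are used to describe
\begin{itemize}
\item configurations of points in the plane~\cite{GP80},
\item parametrizations of canonical bases~\cite{Lus90,Bed99},
\item Cambrian lattices and acyclic sets of linear orders~\cite{Rea06,GR08}, and
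\item random interacting trajectories, which converge to sine curves~\cite{AHRV07,Dau22}.
\end{itemize}

The link with the plane is due to Goodman and Pollack~\cite{GP80}.
Project $n$ generic points onto a line, and rotate the line through a half turn.
The order of the projections is then reversed by a sorting network.
Of the sixteen networks on four wires, twelve describe convex quadrilaterals.
The other four,
\begin{equation}
\label{eq:X}
\sfX = \{123212,\ 321232,\ 212321,\ 232123\},
\end{equation}
describe a triangle with a point inside it.
Warrington~\cite{War10} used this to pose a combinatorial form of Sylvester's four-point problem.
He proved that four random wires of a random network form a word of $\sfX$ with probability exactly $1/4$; see also~\cite{AH10}.

For random points in a convex body, the corresponding $n$-point problem asks for the probability that all the points are in convex position.
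It was solved exactly for parallelograms by Valtr~\cite{Val95} and asymptotically in general by B\'ar\'any~\cite{Bar99}.
For networks, the problem is to find the number $X_n$ of networks on $n$ wires with no subnetwork in $\sfX$.
Meng~\cite{Meng} asked for this number (see also~\cite[\S1.5]{FPR26}), and the values reported by Warrington are
\begin{equation}
\label{eq:values}
X_3 = 2, \quad X_4 = 12, \quad X_5 = 328, \quad X_6 = 54520, \quad X_7 = 68641152.
\end{equation}
The closest earlier work is that of Frieden, Pylyavskyy, and Rybnikov~\cite{FPR26}.
They proved that every reduced word adapted to a quiver avoids $\sfX$, and they observed that the numbers of adapted words agree with~\eqref{eq:values}.
The words adapted to the linear quiver are counted by shifted staircase tableaux~\cite{FN14}.
We know of no earlier formula or asymptotic estimate for the total.

In this paper, we answer Meng's question.
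Our main result (Theorem~\ref{thm:exact}) expresses $X_n$ as an explicit sum over sets of roots of unity.
To prove it, we unfold the wires into non-colliding particles on a ring of $2n-2$ sites, so that $X_n$ becomes a trace twisted by the half turn of the ring.
We then diagonalize the transfer matrix and the half turn simultaneously.
The method of diagonalization is the fermionic one of Lieb, Schultz, and Mattis~\cite{LSM61}, with an extra mode for the boundary terms as in~\cite{Col79}.

The formula is well suited to asymptotic analysis, and we obtain
\[
X_n \sim K \, (n-1) \, 2^{n/2} \left( \frac{n-1}{\pi} \right)^{\binom{n}{2}}
\]
with an explicit constant $K = 1.2195\ldots$.
It follows that a uniformly random network is in convex position with probability $\bigl( 4/(\pi\sqrt{e}) + o(1) \bigr)^{\binom{n}{2}}$.
We also find what such a network typically looks like.
Its swaps are spread uniformly over the positions, and its wires are straight lines that reflect off the two walls.

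The rest of the paper is laid out as follows.
Section~\ref{sec:background} contains the definitions, and Section~\ref{sec:results} states the results and derives the solution of the Sylvester problem.
Section~\ref{sec:exclusion} translates our networks into an exclusion process.
We prove the exact formula in Section~\ref{sec:exact_proof} and the two limit theorems in Section~\ref{sec:limit_proofs}.
Section~\ref{sec:remarks} treats some other Coxeter groups and collects a few comments.

%=====================================================================
\section{Background and definitions}
\label{sec:background}

Throughout, $n \geq 3$ is an integer, and
\[
m := n-1, \qquad N := \binom{n}{2} = \frac{mn}{2}.
\]
We write $[k] := \{1, \dotsc, k\}$ and $\ii := \sqrt{-1}$.
The symbol $C$ denotes absolute constants, whose values may change from line to line.

\subsection{Networks and wires}

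Place \defn{wires} $1, \dotsc, n$ in \defn{positions} $1, \dotsc, n$.
The \defn{letter} $a \in [m]$ exchanges the wires in positions $a$ and $a+1$, moving the first of them \defn{up} and the second \defn{down}.
A \defn{(sorting) network} is a word of length $N$ that takes each wire $j$ to position $n+1-j$.
Any two wires of a network cross exactly once.
Thus wire $j$ moves up $n-j$ times, once for each larger wire, and down $j-1$ times, once for each smaller wire.

The \defn{move word} of a wire lists its moves in order, using $U$ for up and $D$ for down.
A wire \defn{zigzags} if its move word contains $UDU$ or $DUD$ as a subsequence, not necessarily consecutive.
It \defn{turns} at a position if it arrives there by a move in one direction and leaves by a move in the other.

If we keep four wires and erase the others, we obtain a network on four wires, called a \defn{$4$-subnetwork}.

\begin{dfn}
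A network is \defn{convex}, or \defn{$\sfX$-avoiding}, if none of its $4$-subnetworks belongs to the set $\sfX$ in~\eqref{eq:X}.
We let $X_n$ be the number of convex networks on $n$ wires.
\end{dfn}

\begin{example}
The network $212321$ passes through the orders
\[
1234, \quad 1324, \quad 3124, \quad 3214, \quad 3241, \quad 3421, \quad 4321.
\]
Wire $2$ has move word $UDU$, and it turns at positions $3$ and $2$.
\end{example}

\subsection{Adapted words}

Consider an orientation $Q$ of the path $1 - 2 - \cdots - m$.
A word is \defn{adapted to $Q$} if its first letter is a source of $Q$, and the rest of the word is adapted to the orientation obtained by reversing the arrows at that source~\cite{Lus90,Bed99}.
The arrow between $a$ and $a+1$ is reversed each time one of these two letters is read, and it allows only its tail to be read next.
Hence a word is adapted to some orientation if and only if, for every $a \in [m-1]$, the letters $a$ and $a+1$ alternate in it.
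We then call the word \defn{adapted}.

\subsection{Roots of unity}

Let $\mcZ$ be the set of the $2m$ solutions of $\zeta^{2m} = (-1)^{m-1}$.
Those with positive real part are
\[
\zeta_k := \exp\left( \frac{\pi \ii \, (2k-m-1)}{2m} \right) \qquad (k \in [m]),
\]
and the others are their negatives.
For $J \subseteq [m]$, we define
\begin{gather*}
I_J := \{ \zeta_k \mid k \notin J \} \cup \{ -\zeta_k \mid k \in J \},
\\
E_J := \frac{1}{2} \sum_{\zeta \in I_J} \zeta = E_{\emptyset} - \sum_{k \in J} \zeta_k,
\qquad\qquad
\epsilon_J := \prod_{k \in J} \ii^{2k-m}.
\end{gather*}
Summing a geometric series gives
\begin{equation}
\label{eq:top}
E_{\emptyset} = \frac{1}{2 \sin(\pi/2m)}.
\end{equation}
We call $J$ \defn{even} if $\abs{J}$ is even.
In this case $\epsilon_J$ is the sign $(-1)^{m\abs{J}/2 + \sum_{k \in J} k}$.

%=====================================================================
\section{Main results}
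\label{sec:results}

\subsection{An exact formula}

\begin{thm}
\label{thm:exact}
The number of convex networks on $n$ wires is
\[
X_n = 2^{n/2} \sum_{\substack{J \subseteq [n-1] \\ J \text{ even}}} \epsilon_J \, E_J^{\binom{n}{2}}.
\]
This is also the number of adapted networks on $n$ wires.
\end{thm}

The proof occupies Sections~\ref{sec:exclusion} and~\ref{sec:exact_proof}.

\begin{example}
For $n = 4$, the sets $\emptyset$, $\{1,2\}$, $\{2,3\}$ have $\epsilon_J = 1$, and their values $E_J$ are the three cube roots of unity.
The remaining even set has $E_{\{1,3\}} = 0$.
Therefore $X_4 = 4 \cdot 3 = 12$.

In general, the nonzero terms come in groups of $m$ equal terms (Lemma~\ref{lemma:rotation}).
Writing $\tau = (1+\sqrt{5})/2$ and $\alpha = 2\cos(\pi/12)$, we find
\begin{align*}
X_5 & = 2^{5/2} \cdot 4 \left( (1+2^{-1/2})^5 - (1-2^{-1/2})^5 \right) = 328,
\\
X_6 & = 2^{3} \cdot 5 \left( \tau^{15} - 1 - \tau^{-15} \right) = 54520,
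\\
X_7 & = 2^{7/2} \cdot 6 \left( \alpha^{21} - 2^{21/2} - \alpha^{-21} + \sqrt{2} \right) = 68641152,
\end{align*}
in agreement with~\eqref{eq:values}.
\end{example}

\subsection{Asymptotics}

Infinitely many groups of terms contribute to the leading order, and together they produce the generating function for partitions.

\begin{thm}
\label{thm:asymptotic}
Let $q := e^{-\pi^2/2}$.
As $n \to \infty$, we have
\[
X_n \sim K \, (n-1) \, 2^{n/2} \left( \frac{n-1}{\pi} \right)^{\binom{n}{2}},
\qquad
K := q^{-1/24} \prod_{k=1}^{\infty} \frac{1}{1-(-q)^k} = 1.2195\ldots.
\]
\end{thm}

We prove this in Section~\ref{sec:limit_proofs}.

\subsection{Conclusions for Sylvester's problem}

\begin{cor}
\label{cor:sylvester}
There is a constant $c > 0$ such that the probability that a uniformly random network on $n$ wires is convex is asymptotic to
\[
c \, n^{1/24} \left( \frac{2}{e^{1/4}} \right)^{n} \left( \frac{4}{\pi\sqrt{e}} \right)^{\binom{n}{2}}.
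\]
\end{cor}

\begin{proof}
By~\cite{Sta84}, the number of networks is
\[
f_n = \frac{N!}{\prod_{k=1}^{n-1} (2k-1)!!} = \frac{N! \, \pi^{(n-1)/2} \, G(3/2)}{2^N \, G(n+1/2)},
\]
where $G$ is the Barnes function.
By~\cite[\S5.17]{DLMF}, the difference
\[
\log G(z+1) - \left( \frac{z^2}{2} - \frac{1}{12} \right) \log z + \frac{3z^2}{4} - \frac{z}{2} \log 2\pi
\]
converges as $z \to \infty$.
We apply this with $z = n - 1/2$, so that $z^2 = 2N + 1/4$.
Together with Stirling's formula, it gives
\[
\log f_n = \frac{N}{2} \log(2N) + N \log \frac{\sqrt{e}}{4} - \frac{n}{2} \log 2 + \frac{23}{24} \log n + c_0 + o(1)
\]
for a constant $c_0$.
Now subtract this from the logarithm of the estimate in Theorem~\ref{thm:asymptotic}, using
\[
N \log(n-1) - \frac{N}{2} \log(2N) = \frac{N}{2} \log\left( 1 - \frac{1}{n} \right) = -\frac{n}{4} + \frac{1}{8} + o(1). \qedhere
\]
\end{proof}

\subsection{Random convex networks}

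For $0 \leq t \leq N$, let $L_a(t)$ be the number of letters $a$ among the first $t$ letters of a network.
Let $M_j(t)$ be the number of moves that wire $j$ makes during these $t$ letters.

\begin{thm}
\label{thm:limit}
Choose a convex network on $n$ wires uniformly at random.
\begin{enumerate}
\item[(a)] For all $a$ and $t$, we have $\EE \bigl( L_a(t) - t/m \bigr)^2 \leq C \log n$.
\item[(b)] Let $p \in [m-1]$, and let $Y_p$ count the wires among $2, \dotsc, p+1$ whose first move is up. Then $\EE (Y_p - p/2)^2 \leq C \log n$.
\item[(c)] As $n \to \infty$, we have $\max_{j,t} \abs{M_j(t)/n - t/N} \to 0$ in probability.
\end{enumerate}
\end{thm}

This is also proved in Section~\ref{sec:limit_proofs}.
We will see that the wires of a convex network turn only at positions $1$ and $n$.
So if positions and time are rescaled to $[0,1]$, then by (b) and (c) a random wire converges to a billiard path in $[0,1]$ with unit speed, a uniform starting point, and an independent uniform direction.
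In an unrestricted random network, by contrast, the swaps follow the semicircle law~\cite{AHRV07} and the wires converge to sine curves~\cite{Dau22}.

%=====================================================================
\section{The exclusion process connection}
\label{sec:exclusion}

\subsection{Wires that turn only at the walls}

The implication (4)$\Rightarrow$(1) below is due to~\cite{FPR26}.
The picture of adapted words given by (3) is familiar from Cambrian lattices and acyclic sets~\cite{Rea06,GR08}.
We give the whole argument, as it is short.

\begin{prop}
\label{prop:walls}
For a network, the following are equivalent:
\begin{enumerate}
\item it is convex;
\item no wire zigzags;
\item wires turn only at positions $1$ and $n$;
\item it is adapted.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Leftrightarrow$(2).
A zigzag involves one wire and three wires that it crosses, and the direction of a crossing does not change when other wires are erased.
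So it suffices to treat $n = 4$, where only wires $2$ and $3$ move in both directions.

Wire $2$ zigzags exactly when its move word is $UDU$, that is, when all three of its crossings are letters $2$.
Before the first of these, the only possible letter is a single $3$.
Between the first and the second there must be exactly one letter, a $1$, to bring wire $1$ next to wire $2$.
Likewise, between the second and the third there is exactly one letter, a $3$.
This gives the networks $212321$ and $321232$.
By the symmetry $a \mapsto 4-a$, wire $3$ zigzags exactly in $232123$ and $123212$.
These four words form $\sfX$.

(2)$\Leftrightarrow$(3).
Wire $j$ does not zigzag if and only if its move word is $D^{j-1} U^{n-j}$ or $U^{n-j} D^{j-1}$.
Such a wire can turn only at position $1$ or $n$.
Conversely, suppose that wire $j$ turns only at these positions.
If it starts downward, then it uses all $j-1$ of its down moves before its first up move, so its move word is $D^{j-1} U^{n-j}$.
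The other case is symmetric.

(3)$\Leftrightarrow$(4).
Let $a \in [m-1]$.
The letters that involve position $a+1$ are $a$ and $a+1$.
Two consecutive letters of the subword formed by them are the arrival and the departure of one wire at that position.
They are equal exactly when that wire turns there.
\end{proof}

\subsection{Unfolding to a ring}

We call the elements of $\ZZ/2m\ZZ$ \defn{sites}.
For $0 \leq p \leq m$, both of the sites $p$ and $-p$ \defn{lie over} position $p+1$.
A \defn{state} is a subset $A \subseteq [m-1]$.
We picture it by putting a particle on each of the $n$ sites in
\[
\widehat{A} := \{0, m\} \cup A \cup \{ -p \mid p \in [m-1] \setminus A \}.
\]
There is one particle over each position, and we identify it with the wire in that position.

For $a \in [m]$, the \defn{move} $a$ is allowed if $a-1$ and $-a$ both belong to $\widehat{A}$.
It advances these two particles to $a$ and $-a+1$.
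The result is again a state, and the wires in positions $a$ and $a+1$ have been exchanged.
In terms of $A$,
\begin{itemize}
\item move $1$ inserts $1$, provided that $1 \notin A$;
\item move $a$, for $1 < a < m$, replaces $a-1 \in A$ by $a \notin A$;
\item move $m$ deletes $m-1$, provided that $m-1 \in A$.
\end{itemize}
These are the transitions of the totally asymmetric exclusion process on $m-1$ sites with open boundaries.
A \defn{walk} is an initial state together with a word of successively allowed moves.

The half turn of the ring acts on states.
Indeed, $\widehat{A} + m = \widehat{A^{\vee}}$, where $A^{\vee} := \{ m-p \mid p \in [m-1] \setminus A \}$.

\begin{prop}
\label{prop:walks}
Forgetting the initial state is a bijection from the walks of length $N$ that lead from some state $A$ to $A^{\vee}$ onto the convex networks.
In each such walk, the moves $1$ and $m$ are used $n$ times in total.
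\end{prop}

\begin{proof}
Consider a convex network, and let $A$ consist of those $p \in [m-1]$ for which the first move of wire $p+1$ is up.
By Proposition~\ref{prop:walls}(3), each wire lifts to a particle that starts in $\widehat{A}$ and advances one site whenever the wire moves.
So the network is the word of a walk from $A$.
Every wire moves $m$ times, so this walk ends at $A^{\vee}$.
No other initial state is possible, because the site of a particle determines the direction of its first move.

Conversely, consider a walk of length $N$ from $A$ to $A^{\vee}$.
Lift the particles to $\ZZ$, and let $z_k(t)$, for $k \in \ZZ$, be their locations after $t$ moves.
We label them so that $z_k(0) < z_{k+1}(0)$, and then $z_{k+n}(t) = z_k(t) + 2m$.
Particles advance one site at a time and never share a site, so their order is preserved.
The final configuration is $\widehat{A} + m$.
Hence there is an integer $r$ with $z_k(N) = z_{k+r}(0) + m$ for all $k$.

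Summing over $k \in [n]$, the total displacement is $nm + 2mr$.
It also equals $2N = nm$, since each move advances two particles.
Thus $r = 0$, and each particle advances exactly $m$ sites.
So wire $j$ ends in position $n+1-j$, and the word is a network.
Its wires turn only at positions $1$ and $n$, so it is convex.

Finally, in $m$ steps a particle arrives exactly once at a site in $\{0, m\}$.
Each move $1$ or $m$ causes one such arrival, and the other moves cause none.
\end{proof}

Let $V$ be the complex inner product space with an orthonormal basis $(e_A)$ indexed by the states.
Let $u_a$ be the operator that performs move $a$ when it is allowed and gives $0$ otherwise.
Define
\[
R e_A := e_{A^{\vee}}, \qquad\qquad H := \frac{u_1 + u_m}{\sqrt{2}} + \sum_{a=2}^{m-1} u_a.
\]
By Proposition~\ref{prop:walks}, every convex network contributes $2^{-n/2}$ to the trace of $RH^N$, and there are no other contributions.
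Therefore
\begin{equation}
\label{eq:trace}
X_n = 2^{n/2} \Tr(R H^N).
\end{equation}
The half turn carries move $a$ to move $m+1-a$, which means that
\begin{equation}
\label{eq:conjugation}
R u_a R^{-1} = u_{m+1-a}.
\end{equation}

%=====================================================================
\section{Proof of Theorem~\ref{thm:exact}}
\label{sec:exact_proof}

In view of~\eqref{eq:trace}, our task is to find a common eigenbasis for $H$ and $R$.
We write $\{x, y\} := xy + yx$ for operators $x$ and $y$, and $x^*$ for the adjoint of $x$.

\subsection{Fermions on the ring}

Let $F$ have an orthonormal basis $(f_B)$ indexed by the subsets $B \subseteq \{0, 1, \dotsc, m-1\}$.
For $0 \leq p \leq m-1$, define
\[
c_p^* f_B :=
\begin{cases}
(-1)^{\abs{\{b \in B \mid b < p\}}} f_{B \cup \{p\}} & \text{if } p \notin B, \\
0 & \text{if } p \in B.
\end{cases}
\]
These operators and their adjoints $c_p$ satisfy $\{c_p, c_{p'}^*\} = \delta_{pp'}$ and $\{c_p, c_{p'}\} = 0$.
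We identify $e_A$ with $f_B$, where $B$ is whichever of $A$ and $A \cup \{0\}$ has even size.
In this way $V$ becomes the even part of $F$.

Now set
\[
\psi_0 := \frac{c_0^* - c_0}{\sqrt{2}}, \qquad
\psi_m := -\frac{c_0^* + c_0}{\sqrt{2}}, \qquad
\psi_p := c_p^*, \qquad
\psi_{-p} := (-1)^{p+1} c_p
\]
for $p \in [m-1]$.
We extend this to all integer indices by $\psi_{x+2m} := (-1)^{m-1} \psi_x$.
Directly from the definitions,
\begin{equation}
\label{eq:psi}
\psi_x^* = (-1)^{x+1} \psi_{-x} \quad (x \in \ZZ),
\qquad
\{\psi_x, \psi_y^*\} = \delta_{xy} \quad (-m < x, y \leq m).
\end{equation}
Define $h_x := \psi_x \psi_{x-1}^*$.

\begin{lemma}
\label{lemma:hops}
We have $h_{x+2m} = h_x = h_{1-x}$.
On $V$, we have $h_1 = u_1/\sqrt{2}$, $h_m = u_m/\sqrt{2}$, and $h_a = u_a$ for $1 < a < m$.
\end{lemma}

\begin{proof}
Periodicity is clear, and~\eqref{eq:psi} gives $h_{1-x} = -\psi_{x-1}^* \psi_x = h_x$.

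For $1 < a < m$, the operator $h_a = c_a^* c_{a-1}$ replaces $a-1$ by $a$, and the two signs that it produces cancel.
Next, $\sqrt{2} \, h_1 = c_1^* c_0 + c_0^* c_1^*$ inserts $1$ and toggles $0$, with sign $+1$.
Lastly, $\sqrt{2} \, h_m = -(c_0^* + c_0) c_{m-1}$ deletes $m-1$ and toggles $0$.
When $\abs{B}$ is even and $m-1 \in B$, we have $c_{m-1} f_B = -f_{B \setminus \{m-1\}}$, so the sign is again $+1$.
\end{proof}

Consequently $H$ is the restriction to $V$ of the operator
\begin{equation}
\label{eq:H_ring}
\frac{1}{2} \sum_{x \in \ZZ/2m\ZZ} \psi_x \psi_{x-1}^*
\end{equation}
on $F$, which we also denote by $H$.

\subsection{Diagonalizing the transfer matrix}

For $\zeta \in \mcZ$, the operator $\zeta^{-x} \psi_x$ depends only on $x$ modulo $2m$.
So we may define
\begin{equation}
\label{eq:fourier}
\varphi_{\zeta} := \frac{1}{\sqrt{2m}} \sum_{x \in \ZZ/2m\ZZ} \zeta^{-x} \psi_x,
\qquad \text{so that} \qquad
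\psi_x = \frac{1}{\sqrt{2m}} \sum_{\zeta \in \mcZ} \zeta^x \varphi_{\zeta}.
\end{equation}
The relations~\eqref{eq:psi} become
\begin{equation}
\label{eq:phi}
\varphi_{\zeta}^* = -\varphi_{-\zeta}, \qquad\qquad \{\varphi_{\zeta}, \varphi_{\xi}^*\} = \delta_{\zeta\xi}.
\end{equation}
In particular, $\varphi_{\zeta_1}, \dotsc, \varphi_{\zeta_m}$ satisfy the same anticommutation relations as $c_0, \dotsc, c_{m-1}$.
Hence they annihilate a common unit vector $\Omega$.
The vectors
\[
v_J := \varphi_{\zeta_{k_1}}^* \dotsm \varphi_{\zeta_{k_r}}^* \Omega
\qquad (J = \{k_1 < \cdots < k_r\} \subseteq [m])
\]
are orthonormal, so they form a basis of the $2^m$-dimensional space $F$.
From~\eqref{eq:phi}, we get
\begin{equation}
\label{eq:occupation}
\varphi_{\zeta} \varphi_{\zeta}^* v_J =
\begin{cases} v_J & \text{if } \zeta \in I_J, \\ 0 & \text{if } \zeta \notin I_J. \end{cases}
\end{equation}

\begin{lemma}
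\label{lemma:spectrum}
We have $H v_J = E_J v_J$ for all $J \subseteq [m]$.
The vectors $v_J$ with $J$ even form a basis of $V$, and $\Omega$ can be chosen to have nonnegative coordinates in the basis $(e_A)$.
\end{lemma}

\begin{proof}
Substituting~\eqref{eq:fourier} into~\eqref{eq:H_ring} gives $H = \frac{1}{2} \sum_{\zeta \in \mcZ} \zeta \, \varphi_{\zeta} \varphi_{\zeta}^*$.
The first claim now follows from~\eqref{eq:occupation}.

Each $\varphi_{\zeta}$ exchanges the even and odd parts of $F$, and $\Omega$ spans the common kernel of the $\varphi_{\zeta_k}$.
So $\Omega$ is either even or odd.
Accordingly, $V$ is spanned either by the $v_J$ with $\abs{J}$ even or by those with $\abs{J}$ odd.

Since $I_{\{1\}} = e^{\pi\ii/m} I_{\emptyset}$, we have $\abs{E_{\{1\}}} = E_{\emptyset}$.
In both cases, then, the spectral radius of $H$ on $V$ is at least $E_{\emptyset}$.
The matrix of $H$ in the basis $(e_A)$ is nonnegative.
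By the Perron--Frobenius theorem, its spectral radius is an eigenvalue with a nonnegative eigenvector.
However, $\Real E_J < E_{\emptyset}$ for all $J \neq \emptyset$, because every $\zeta_k$ has positive real part.
So this eigenvector is a multiple of $v_{\emptyset} = \Omega$, and in particular $\Omega \in V$.
\end{proof}

\subsection{Diagonalizing the half turn}

The eigenvalues $E_J$ need not be distinct, so it is not enough to know that $R$ commutes with $H$.
We identify $R$ through its action on the individual moves.

\begin{lemma}
\label{lemma:irreducible}
An operator on $V$ that commutes with every $u_a$ and every $u_a^*$ is a scalar.
\end{lemma}

\begin{proof}
Let $\Pi_p$ be the projection onto the span of the $e_A$ with $p \in A$.
We have $u_1 u_1^* = \Pi_1$, and $u_a u_a^* - u_a^* u_a = \Pi_a - \Pi_{a-1}$ for $1 < a < m$.
So the operator commutes with all the $\Pi_p$, and it is therefore diagonal.
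As it commutes with the $u_a$, its diagonal entries agree at any two states related by a move.
Every state can be emptied by a sequence of moves, so all the entries agree.
\end{proof}

\begin{lemma}
\label{lemma:half_turn}
We have $R v_J = \epsilon_J v_J$ for every even $J$.
\end{lemma}

\begin{proof}
Define a unitary operator $\Theta$ on $F$ by $\Theta v_J := \epsilon_J v_J$.
Since $\ii^{2k-m} = \ii \zeta_k^m$, conjugation by $\Theta$ multiplies $\varphi_{\zeta_k}^*$ by $\ii \zeta_k^m$.
Taking adjoints, it multiplies $\varphi_{\zeta_k}$ by $-\ii \zeta_k^{-m}$.
As $\zeta_k^{2m} = (-1)^{m-1}$, we have $\ii \zeta_k^m = -\ii (-\zeta_k)^{-m}$.
So by~\eqref{eq:phi},
\[
\Theta \varphi_{\zeta} \Theta^{-1} = -\ii \zeta^{-m} \varphi_{\zeta} \qquad \text{for all } \zeta \in \mcZ.
\]
By~\eqref{eq:fourier}, this says that $\Theta \psi_x \Theta^{-1} = -\ii \psi_{x-m}$.
Lemma~\ref{lemma:hops} then gives
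\[
\Theta h_a \Theta^{-1} = h_{a-m} = h_{m+1-a}.
\]

The operator $\Theta$ preserves $V$, and we conclude that $\Theta u_a \Theta^{-1} = u_{m+1-a}$ there.
By~\eqref{eq:conjugation}, the unitary operator $\Theta^{-1} R$ commutes with every $u_a$, and hence with every $u_a^*$.
Lemma~\ref{lemma:irreducible} shows that $R = s\Theta$ on $V$ for a scalar $s$ with $\abs{s} = 1$.
Now $R\Omega = s\Omega$, where $R$ is a permutation matrix and $\Omega$ has nonnegative coordinates.
Hence $s = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Evaluate the trace~\eqref{eq:trace} in the basis of Lemma~\ref{lemma:spectrum}, using Lemma~\ref{lemma:half_turn}.
The statement about adapted networks follows from Proposition~\ref{prop:walls}.
\end{proof}

%=====================================================================
\section{Proofs of Theorems~\ref{thm:asymptotic} and~\ref{thm:limit}}
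\label{sec:limit_proofs}

In this section, we assume $m \geq 3$.

\subsection{Reduction to one sector}

Let $\omega := e^{2\pi\ii/m}$, and let $\mcS$ be the set of even $J \subseteq [m]$ such that $E_J \neq 0$ and $-\pi/m < \arg E_J \leq \pi/m$.

\begin{lemma}
\label{lemma:rotation}
The rotation $I_J \mapsto \omega I_J$ permutes the even sets $J$, and it preserves $\epsilon_J E_J^N$.
Each orbit on which $E_J \neq 0$ has $m$ elements, exactly one of which lies in $\mcS$.
\end{lemma}

\begin{proof}
We first rotate by half this angle.
We have $e^{\pi\ii/m} \zeta_k = \zeta_{k+1}$ for $k < m$, and $e^{\pi\ii/m} \zeta_m = -\zeta_1$.
So $e^{\pi\ii/m} I_J = I_{J'}$, where $J'$ consists of the numbers $k+1$ with $k \in J \setminus \{m\}$, together with $1$ if $m \notin J$.
Whether or not $m \in J$, the sizes $\abs{J}$ and $\abs{J'}$ have opposite parity, and
\[
\epsilon_{J'} = (-1)^{\abs{J}} \, \ii^{2-m} \, \epsilon_J.
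\]
Applying this twice, rotation by $\omega$ preserves the parity of $\abs{J}$ and multiplies $\epsilon_J$ by $-\ii^{4-2m} = (-1)^n$.
It multiplies $E_J$ by $\omega$, which implies the last claim.
It therefore multiplies $E_J^N$ by $\omega^{mn/2} = (-1)^n$.
\end{proof}

We encode $J$ by two finite sets of positive half-integers,
\[
P := \{ k - \tfrac{1}{2} \mid k \in J, \ k \leq m/2 \},
\qquad
Q := \{ m + \tfrac{1}{2} - k \mid k \in J, \ k > m/2 \}.
\]
Let $d(J)$ be the sum of all elements of $P$ and of $Q$.
The root $\zeta_k$ equals $-\ii e^{\pi\ii y/m}$ if $k$ corresponds to $y \in P$, and it equals $\ii e^{-\pi\ii y/m}$ if $k$ corresponds to $y \in Q$.

\begin{lemma}
\label{lemma:domination}
For all $J \in \mcS$, we have $\abs{E_J/E_{\emptyset}}^N \leq C e^{-2d(J)}$.
\end{lemma}

\begin{proof}
Each $y$ in $P$ or $Q$ is at most $m/2$, so the corresponding root has real part $\sin(\pi y/m) \geq 2y/m$.
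Also, $E_{\emptyset} \leq m/2$ by~\eqref{eq:top}.
Hence
\[
0 < \frac{\Real E_J}{E_{\emptyset}} \leq 1 - \frac{4 d(J)}{m^2}.
\]
Since $J \in \mcS$, we have $\abs{E_J} \leq \Real E_J / \cos(\pi/m)$.
The claim follows because $N \geq m^2/2$ and $\cos(\pi/m)^{-N}$ is bounded for $m \geq 3$.
\end{proof}

This bound is summable over all pairs $(P,Q)$.
More generally, for any $\beta > 0$ we have
\begin{equation}
\label{eq:summable}
\sum_{(P,Q)} e^{-\beta d} = \prod_{k=1}^{\infty} \bigl( 1 + e^{-\beta(k-1/2)} \bigr)^2 < \infty.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:asymptotic}}

By Theorem~\ref{thm:exact} and Lemma~\ref{lemma:rotation},
\begin{equation}
\label{eq:sector}
X_n = 2^{n/2} \, m \, E_{\emptyset}^N \sum_{J \in \mcS} \epsilon_J \left( \frac{E_J}{E_{\emptyset}} \right)^N.
\end{equation}
Fix a pair $(P,Q)$ with $\abs{P} + \abs{Q}$ even.
For all large $m$, it encodes an even set $J$, and $d = d(J)$ does not depend on $m$.
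We have $1/E_{\emptyset} = \pi/m + O(m^{-3})$ and
\[
\sum_{k \in J} \zeta_k = \ii (\abs{Q} - \abs{P}) + \frac{\pi d}{m} + O(m^{-2}).
\]
Therefore
\[
\frac{E_J}{E_{\emptyset}} = 1 + \frac{\pi \ii (\abs{P} - \abs{Q})}{m} - \frac{\pi^2 d}{m^2} + O(m^{-3}).
\]
Since $\abs{P} - \abs{Q}$ is even, for large $m$ we have $J \in \mcS$ if and only if $\abs{P} = \abs{Q}$.

Suppose that $\abs{P} = \abs{Q} = r$.
Then $(E_J/E_{\emptyset})^N \to q^d$, because $N/m^2 \to 1/2$.
Moreover,
\[
\sum_{k \in J} k = d - 2 \sum_{y \in Q} y + r(m+1) \equiv d + rm \pmod{2},
\]
and so $\epsilon_J = (-1)^d$.
The pairs with $\abs{P} = \abs{Q}$ are the modified Frobenius coordinates of the integer partitions $\lambda$, with $d = \abs{\lambda}$.
By Lemma~\ref{lemma:domination} and dominated convergence, the sum in~\eqref{eq:sector} tends to
\[
\sum_{\lambda} (-q)^{\abs{\lambda}} = \prod_{k=1}^{\infty} \frac{1}{1-(-q)^k} > 0.
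\]

Finally, $\log(\theta/\sin\theta) = \theta^2/6 + O(\theta^4)$ as $\theta \to 0$.
Taking $\theta = \pi/2m$ in~\eqref{eq:top}, we get $E_{\emptyset}^N \sim e^{\pi^2/48} (m/\pi)^N$.
Since $e^{\pi^2/48} = q^{-1/24}$, the theorem follows.
\qed

\subsection{A variance bound}

For a state $A$ and $0 \leq p \leq m-1$, define
\[
W_p(A) := \abs{A \cap [p]} - p/2.
\]
We also regard $W_p$ as a diagonal operator on $V$.
Let $A_0, A_1, \dotsc, A_N$ be the states visited by the walk of a uniformly random convex network.

\begin{lemma}
\label{lemma:variance}
For all $p$ and $t$, we have $\EE \, W_p(A_t)^2 \leq C \log n$.
\end{lemma}

\begin{proof}
The argument that gave~\eqref{eq:trace} also gives
\begin{equation}
\label{eq:insertion}
\EE \, W_p(A_t)^2 = \frac{2^{n/2}}{X_n} \Tr\bigl( R H^{N-t} W_p^2 H^t \bigr)
= \frac{2^{n/2}}{X_n} \sum_{J \text{ even}} \epsilon_J E_J^N \lVert W_p v_J \rVert^2.
\end{equation}
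We have $W_p = \sum_{x=1}^p \psi_x \psi_x^* - p/2$.
By~\eqref{eq:fourier}, this means that
\[
W_p = \sum_{\zeta, \xi \in \mcZ} w_{\zeta\xi} \, \varphi_{\zeta} \varphi_{\xi}^* - \frac{p}{2},
\qquad\qquad
w_{\zeta\xi} := \frac{1}{2m} \sum_{x=1}^p (\zeta/\xi)^x.
\]
The terms with $\xi = \zeta$ add up to $p/2$ by~\eqref{eq:occupation}.
Those with $\xi = -\zeta$ vanish, since $\varphi_{\zeta}^2 = 0$.

Any other $\varphi_{\zeta} \varphi_{\xi}^*$ annihilates $v_J$ unless $\zeta \notin I_J$ and $\xi \in I_J$.
In that case it sends $v_J$ to $\pm v_{J'}$, where $I_{J'}$ is obtained from $I_J$ by replacing $\xi$ and $-\zeta$ with $-\xi$ and $\zeta$.
Each such $J'$ arises from just two pairs, namely $(\zeta, \xi)$ and $(-\xi, -\zeta)$.
Hence
\[
\lVert W_p v_J \rVert^2 \leq 2 S_J,
\qquad\qquad
S_J := \sum_{\zeta \notin I_J, \ \xi \in I_J} \abs{w_{\zeta\xi}}^2.
\]

Suppose that $\zeta$ and $\xi$ are $k$ steps apart in the cyclically ordered set $\mcZ$, where $1 \leq k \leq m$.
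Then $\abs{\zeta - \xi} \geq 2k/m$, and so
\[
\abs{w_{\zeta\xi}} \leq \frac{1}{m \abs{\zeta - \xi}} \leq \frac{1}{2k}.
\]
The set $I_{\emptyset}$ is an arc, so at most $2k$ pairs in $S_{\emptyset}$ are $k$ steps apart.
Thus $S_{\emptyset} \leq (1 + \log m)/2$.
The sets $I_J$ and $I_{\emptyset}$ differ in $2\abs{J}$ roots, and the pairs in $S_J$ that involve a given root contribute at most $2 \sum_{k \geq 1} (2k)^{-2} < 1$.
Since $\abs{J} \leq 2d(J)$, we obtain
\[
S_J \leq S_{\emptyset} + 2\abs{J} \leq (1 + \log m)/2 + 4d(J).
\]

Both $S_J$ and $\abs{E_J}$ are invariant under the rotation in Lemma~\ref{lemma:rotation}.
Also, $X_n \geq 2^{n/2} m E_{\emptyset}^N / C$ by the proof of Theorem~\ref{thm:asymptotic}.
Combining these facts with~\eqref{eq:insertion}, Lemma~\ref{lemma:domination}, and~\eqref{eq:summable}, we conclude that
\[
\EE \, W_p(A_t)^2 \leq C \sum_{J \in \mcS} e^{-2d(J)} \bigl( \log m + d(J) \bigr) \leq C \log n. \qedhere
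\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

Part (b) is Lemma~\ref{lemma:variance} at $t = 0$, because $Y_p = \abs{A_0 \cap [p]}$.

The number $\abs{A \cap [p]}$ is raised by move $1$ and lowered by move $p+1$, and no other move changes it.
Therefore
\begin{equation}
\label{eq:flux}
L_{p+1}(t) - L_1(t) = W_p(A_0) - W_p(A_t) \qquad (0 \leq p \leq m-1).
\end{equation}
As the $L_a(t)$ add up to $t$, we also have
\begin{equation}
\label{eq:average}
L_a(t) - \frac{t}{m} = \frac{1}{m} \sum_{b=1}^m \bigl( L_a(t) - L_b(t) \bigr).
\end{equation}
Part (a) follows from these two identities, Lemma~\ref{lemma:variance}, and Minkowski's inequality.

For (c), fix $\delta > 0$.
We use the times $0$, $N$, and $\lfloor k \delta N \rfloor$ for $1 \leq k \leq 1/\delta$, and call them grid times.
Apply Lemma~\ref{lemma:variance} and Chebyshev's inequality at the grid times, for those $p$ that are multiples of $\lceil \delta n \rceil$.
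The number of these pairs $(p,t)$ is bounded, and $\abs{W_{p+1} - W_p} = 1/2$.
So with probability tending to $1$, we have $\abs{W_p(A_t)} \leq \delta n$ for all $p$ and all grid times $t$.

On this event, \eqref{eq:flux} and~\eqref{eq:average} give $\abs{L_a(t) - t/m} \leq 4\delta n$ at the grid times.
Each $L_a$ is weakly increasing, so for large $n$ we get $\abs{L_a(t) - t/m} \leq 5\delta n$ at all times.
By~\eqref{eq:flux} again, $\abs{W_p(A_t)} \leq 11 \delta n$ for all $p$ and $t$.
It follows that, at every time, each arc of $\ell \leq m$ sites of the ring holds $\ell/2 + O(\delta n)$ particles.

Now lift the particles to $\ZZ$, and suppose that wire $j$ starts at $z$.
Since particles keep their order, those that have passed from $z$ to $z+1$ by time $t$ are exactly those that lie in $(z, z + M_j(t)]$ at time $t$.
The number of these passages is $L_a(t)$, where $a \in [m]$ is the letter with $z+1 \equiv a$ or $z+1 \equiv 1-a \pmod{2m}$.
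Hence
\[
M_j(t) = 2 L_a(t) + O(\delta n) = \frac{2t}{m} + O(\delta n) = \frac{nt}{N} + O(\delta n),
\]
uniformly in $j$ and $t$.
Since $\delta$ was arbitrary, this proves (c).
\qed

%=====================================================================
\section{Final remarks}
\label{sec:remarks}

The walks of Section~\ref{sec:exclusion} see only the underlying path of the Coxeter diagram.
So the same spectrum counts adapted words in the types $B_m$, $F_4$, $H_3$, $H_4$, and $I_2(2k)$, where the half turn is not needed.

\begin{prop}
Let $W$ be a finite Coxeter group whose diagram is a path with $m \geq 2$ nodes and whose longest element is $w_0 = -1$.
Let $h$ be its Coxeter number.
Then the number of adapted reduced words for $w_0$ is
\[
2^{h/2} \sum_{\substack{J \subseteq [m] \\ J \text{ even}}} E_J^{mh/2}.
\]
\end{prop}

\begin{proof}
Identify a state $A$ with the orientation in which the arrow between $p$ and $p+1$ points to $p$ exactly when $p \in A$.
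The walks from $A$ are then the words adapted to this orientation.

Let $c$ be the Coxeter word that lists the nodes with the tail of each arrow before its head.
In every word adapted to $A$, the occurrences of adjacent letters are ordered as they are in $ccc\cdots$.
So these words are the linear extensions of the finite order ideals of the heap of $ccc\cdots$.
We have $c^{h/2} = w_0$, and $w_0$ has length $mh/2$~\cite[\S\S3.18--3.19]{Hum90}.
Thus every word adapted to $A$ that uses each letter $h/2$ times is a reduced word for $w_0$.

Conversely, attach to the $t$-th letter of a word $a_1 a_2 \cdots$ the root $s_{a_1} \dotsm s_{a_{t-1}}(\alpha_{a_t})$.
This root depends only on the corresponding element of the heap.
The root of the $(h/2+1)$-st occurrence of a letter is obtained from the root of its first occurrence by applying $c^{h/2} = -1$, so it is negative.
Hence a reduced adapted word uses no letter more than $h/2$ times.
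If it is a word for $w_0$, it therefore uses each letter exactly $h/2$ times.

A walk returns to its initial state if and only if it uses all letters equally often.
So we are counting closed walks of length $mh/2$, each of which uses the moves $1$ and $m$ a total of $h$ times.
Their number is $2^{h/2} \Tr(H^{mh/2})$, and Lemma~\ref{lemma:spectrum} finishes the proof.
\end{proof}

For example, we obtain $2$ adapted words in type $B_2$ and $24$ in type $B_3$.
Our argument does not cover the branched diagrams of types $D$ and $E$.

\begin{remark}
If states are identified with strict partitions, then $u_1 + 2(u_2 + \cdots + u_{m-1}) + u_m$ is quantum multiplication by the divisor class of the Lagrangian Grassmannian $LG(m-1, 2m-2)$, with the quantum parameter set to $1$.
This operator is diagonally conjugate to a multiple of $H$.
The eigenvalues in Lemma~\ref{lemma:spectrum} can therefore also be read off from Cheong's description of that quantum cohomology ring~\cite{Che09}.
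From this point of view, Theorem~\ref{thm:exact} is a formula of Vafa--Intriligator type for the number of convex networks.
\end{remark}

\begin{remark}
By~\cite{FPR26}, every adapted network acts as evacuation on rectangular tableaux when its letters are read as Bender--Knuth involutions.
Theorem~\ref{thm:exact} gives the exact size of this family of words, and Corollary~\ref{cor:sylvester} gives its share among all reduced words for the longest permutation.
\end{remark}

\end{document}
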